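# Which set functors satisfy the Janin–Walukiewicz theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enqvist, Seifan and Venema asked for which set functors $T$ the coalgebraic $\mu$-calculus is the bisimulation-invariant fragment of coalgebraic monadic second-order logic. We answer this question for all set functors. The characterization holds if and only if a canonical quotient of $T$ weakly preserves pullbacks of surjections between finite sets. This condition is also equivalent to the characterization over finite models, and to Craig and uniform interpolation for the $\mu$-calculus. In particular, the theorem holds for every functor preserving weak pullbacks, and it fails for Kripke models of out-degree at most three.

## 1. Introduction

Janin and Walukiewicz [9] proved that the modal $\mu$-calculus is the bisimulation-invariant fragment of monadic second-order logic. For a set functor $T$, Enqvist, Seifan and Venema introduced a logic $\mathrm{MSO}_T$ and compared it with the $\mu$-calculus $\mu\mathrm{ML}_T$. Both logics use all monotone predicate liftings of $T$. Their Question 1 in [2, 3] is:

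> Which functors $T$ satisfy $\mu\mathrm{ML}_T\equiv \mathrm{MSO}_T/{\simeq}$?

**Previous results.** The papers [2, 3] give a sufficient condition, the existence of adequate uniform constructions. It covers the powerset, bag and exponential polynomial functors. The monotone neighbourhood functor is treated by an additional argument in [3]. Another sufficient condition, based on disjunctive bases, was withdrawn in the 2022 correction of [4] and left open. Over finite models, Colcombet, Doumane and Kuperberg [1] recently settled the case of Kripke models. To my knowledge, no necessary condition and no counterexample was known.

**New results.** For $\alpha,\alpha'\in TX$, write $\alpha\sim\alpha'$ if they belong to the same sets $\lambda_X(U_1,\dots,U_n)$, where $\lambda$ ranges over the monotone predicate liftings and $U_i\subseteq X$. By naturality, $\bar TX=TX/{\sim}$ is a functor. It equals $T$ when the monotone liftings are separating.

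Say that a functor $K$ **amalgamates** if the following holds. For all surjections $f:X\to Z$ and $g:Y\to Z$ of finite sets, and all $\alpha\in KX$, $\beta\in KY$ with $Kf(\alpha)=Kg(\beta)$, some $\gamma\in K(X\times_ZY)$ projects to $\alpha$ and $\beta$.

**Theorem 1.** *For every set functor $T$ the following are equivalent.*

1. *Every $\mathrm{MSO}_T$ formula invariant under behavioural equivalence is equivalent to a $\mu\mathrm{ML}_T$ formula.*
2. *Every $\mathrm{MSO}_T$ formula that is invariant on finite models is equivalent on finite models to a $\mu\mathrm{ML}_T$ formula.*
3. *$\bar T$ amalgamates.*
4. *$\mu\mathrm{ML}_T$ has uniform interpolation.*
5. *$\mu\mathrm{ML}_T$ has Craig interpolation.*

*If these conditions fail, some $\mathrm{MSO}_T$ formula is invariant on all models but is not $\mu\mathrm{ML}_T$-definable even on finite models.*

No finiteness or preservation assumption is made on $T$. In this generality we make no claim of effectiveness.

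**Corollary 2.** *The conditions hold whenever $T$ itself amalgamates. This includes the monotone neighbourhood functor and every functor preserving weak pullbacks, such as the functors for Markov chains and probabilistic automata.*

The negative half has consequences for ordinary Kripke models and ordinary MSO.

**Corollary 3.**

* *(a) For each $k\ge3$, some MSO formula is bisimulation-invariant on Kripke models of out-degree at most $k$, but is not definable in the modal $\mu$-calculus on the finite models of this class.*
* *(b) For each $k\ge2$, some MSO formula is invariant under bisimulation counting up to $k$, but is not definable in the $\mu$-calculus with $\Diamond_{\ge1},\dots,\Diamond_{\ge k}$ and their duals, even on finite Kripke models.*

We also recover the withdrawn theorem of [4] for complete signatures, without its uniformity hypothesis.

**Corollary 4.** *Suppose that a signature $\Lambda$ has a disjunctive basis, and that every monotone lifting is expressible by a positive one-step $\Lambda$-formula. Then $\mu\mathrm{ML}_\Lambda\equiv\mathrm{MSO}_\Lambda/{\simeq}$, both on all models and on finite models.*

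**Sources of ideas.** Seifan, Schröder and Pattinson [12] connected amalgamation with interpolation for fixpoint-free logics with finitely many modalities. Sufficient conditions for uniform interpolation with fixpoints appear in [4, 11]. Interpolation is known to fail for out-degree bounds $k\ge3$; see [10]. Section 5 adapts the method of extremal contexts from [1]. We prove the version we need in full, since our alphabets are arbitrary.

## 2. Preliminaries

We assume $TX\neq\emptyset$ for $X\ne\emptyset$. Otherwise $T$ is constantly empty and Theorem 1 is trivial.

**Liftings.** A *lifting* of finite arity $Q$ is a family of monotone maps $\lambda_X:(\mathcal PX)^Q\to\mathcal P(TX)$ satisfying
$$Tf(\alpha)\in\lambda_Y(\vec U)\iff\alpha\in\lambda_X(f^{-1}\vec U)\qquad(f:X\to Y).$$
Thus all our liftings are monotone. Liftings of a given arity are closed under Boolean duals and under arbitrary unions and intersections.

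For $u:X\to\mathcal PQ$, let $\lambda[u]$ be the value of $\lambda_X$ at the sets $\{x:q\in u(x)\}$. Write $(\alpha,u)\preceq(\beta,v)$ if $\alpha\in\lambda[u]$ implies $\beta\in\lambda[v]$ for every $Q$-ary $\lambda$. Let $\nabla_{\alpha,u}$ be the intersection of all $\lambda$ with $\alpha\in\lambda[u]$. Then
$$\beta\in\nabla_{\alpha,u}[v]\iff(\alpha,u)\preceq(\beta,v).$$

**Models and logics.** A model over a finite set $P$ of variables consists of a set $S$, a transition map $\sigma:S\to TS$, and a colouring $\mathrm{col}:S\to\mathcal PP$. Homomorphisms preserve transitions and colours. States are behaviourally equivalent if homomorphisms identify them. So a formula is *invariant* exactly when homomorphisms preserve and reflect its truth.

The logic $\mu\mathrm{ML}_T$ has literals, $\top,\bot,\wedge,\vee$, least and greatest fixpoints, and a modality for each lifting. The modality is interpreted by
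$$\hat\lambda(\vec U)=\{s:\sigma(s)\in\lambda_S(\vec U)\}.$$
The logic $\mathrm{MSO}_T$ has Boolean connectives, set quantifiers, and three kinds of atomic formula: $p\subseteq q$; the formula $\mathrm{sr}(p)$, saying that $p$ is the singleton of the distinguished state; and $\lambda(p,\vec q)$, saying that $p\subseteq\hat\lambda(\vec q)$. Every $\mu\mathrm{ML}_T$ formula is invariant and is expressible in $\mathrm{MSO}_T$ [2].

Both logics can be evaluated on $\bar T$-models. A $T$-model and its associated $\bar T$-model satisfy the same formulas. By naturality, $\mu\mathrm{ML}_T$ is also invariant under homomorphisms of $\bar T$-models.

*Craig interpolation* means that each entailment $\varphi\models\chi$ factors through a formula in the common free variables. *Uniform interpolation* means that, for $\varphi$ over $P$ and $P'\subseteq P$, there is a consequence $\varphi'$ of $\varphi$ over $P'$ which entails every consequence of $\varphi$ that avoids $P\setminus P'$.

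**Automata.** A *modal automaton* has a finite state set $Q$, an initial state, priorities, and a $Q$-ary lifting $\Delta(q,c)$ for each state $q$ and colour $c$. At position $(q,s)$ of the acceptance game, Eve chooses $u:S\to\mathcal PQ$ with $\sigma(s)\in\Delta(q,\mathrm{col}(s))[u]$. Adam then chooses $(q',s')$ with $q'\in u(s')$. A player who cannot move loses, and infinite plays are decided by the parity condition. If $\mathrm{Win}(s)$ is the set of $q$ such that Eve wins from $(q,s)$, then
$$q\in\mathrm{Win}(s)\iff\sigma(s)\in\Delta(q,\mathrm{col}(s))[\mathrm{Win}].\tag{1}$$

We use positional determinacy of parity games, the standard theory of $\omega$-regular word languages [8], and the following two results.

**Fact A** ([5]). Modal automata and $\mu\mathrm{ML}_T$ formulas over the same variables have the same expressive power.

A *tree model* is a model on a rooted tree in which each $\sigma(s)$ comes from $T(\text{children of }s)$.

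**Fact B** ([2], Theorem 1, Proposition 5 and Theorem 4). On tree models, every $\mathrm{MSO}_T$ formula is equivalent to a finite parity automaton of the following kind. Each $\Delta(q,c)$ is an isomorphism-closed class of triples $(X,\xi\in TX,u:X\to\mathcal PQ)$. Eve plays such a map $u$ on the children of the current node. Every legal move can be shrunk to a legal move with $|u(x)|\le1$ for all $x$.

**Lemma 5.** *Every satisfiable invariant $\mathrm{MSO}_T$ formula has a finite model.*

*Proof.* Unravel a model $S$ of the formula into the tree $S^*$, in which the children of each node form a copy of $S$. By invariance, the automaton of Fact B accepts this tree.

Hence Eve wins the following parity game from the initial state. At $q$ she chooses a colour $c$ and a triple $(S,\xi,u)\in\Delta(q,c)$ with all $|u(s)|\le1$. Adam chooses a state occurring in $u$. Let $(c_q,\xi_q,u_q)$ be a positional winning strategy on her winning region $Q_0$.

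Add a state $*$ with arbitrary $c_*,\xi_*$ and with $u_*$ everywhere empty. Let $l_q:S\to Q_0\cup\{*\}$ send $s$ to the element of $u_q(s)$, or to $*$ if there is none. Label the root of $S^*$ by the initial state, and label the children of a node labelled $q$ according to $l_q$. Give a node labelled $q$ the colour $c_q$ and the transition $\xi_q$ on its children.

This tree model is accepted. Its labelling is a homomorphism to the finite model on $Q_0\cup\{*\}$ with colours $c_q$ and transitions $Tl_q(\xi_q)$. ∎

## 3. Three one-step lemmas

We use the same name for an element of $KB$ and its image in $K(B\sqcup C)$. The first lemma is a form of the preservation of "1/4-iso pullbacks" studied in [7].

**Lemma 6.** *Let $\gamma\in\bar TW$ and $\beta\in\bar TB$, and let $p:W\to B\sqcup C$ satisfy $\bar Tp(\gamma)=\beta$. If $p':W\to B\sqcup C'$ agrees with $p$ on $p^{-1}[B]$, then $\bar Tp'(\gamma)=\beta$.*

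*Proof.* Given sets $U_i\subseteq B\sqcup C'$, put $A_i=U_i\cap B$. Then
$$p^{-1}[A_i]\subseteq p'^{-1}[U_i]\subseteq p^{-1}[A_i\cup C].$$
For either outer tuple, $\gamma$ belongs to its lifting by $\lambda$ exactly when $\beta\in\lambda_B(\vec A)$. By monotonicity, the same holds for the middle tuple. ∎

**Lemma 7 (coupling).** *Suppose $K\in\{T,\bar T\}$ amalgamates. Let $X,Y$ be finite, let $D=\mathcal PQ$, and let $(\alpha,u)\preceq(\beta,v)$ with $\alpha\in KX$, $\beta\in KY$. Extend $u$ and $v$ by the identity on $D$, and put*
$$W=\{(x,y)\in(X\sqcup D)\times(Y\sqcup D):u(x)\subseteq v(y)\}.$$
*Then some $\gamma\in KW$ projects to $\alpha$ and $\beta$.*

*Proof.* Let $I\subseteq D\times D$ be the inclusion relation. For $\theta,\theta'\in KD$, write $\theta\le\theta'$ if they are the two projections of an element of $KI$. This relation is reflexive. It is transitive by amalgamation, since both projections $I\to D$ are surjective.

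Define $\theta\in\lambda[w]$ to mean $Ku(\alpha)\le Kw(\theta)$. This is natural. It is monotone because $w\subseteq w'$ pointwise gives $Kw(\theta)\le Kw'(\theta)$, witnessed by $K\langle w,w'\rangle(\theta)$. So it defines a lifting of $T$. Since $\alpha\in\lambda[u]$, we obtain $Ku(\alpha)\le Kv(\beta)$.

The extended maps $u,v$ are surjective. Amalgamate a witness in $KI$ first with $\alpha$ and then with $\beta$. The resulting iterated pullback is $W$. ∎

**Lemma 8.** *If $T$ amalgamates, so does $\bar T$.*

*Proof.* Let $f:X\to Z$ and $g:Y\to Z$ be finite surjections with $Tf(\alpha)\sim Tg(\beta)$. Apply Lemma 7 with $K=T$, $Q=Z$, $u(x)=\{f(x)\}$ and $v(y)=\{g(y)\}$, obtaining $\gamma\in TW$.

Choose $r:W\to X\times_ZY$ that keeps the first coordinate whenever it lies in $X$, and keeps the second whenever it lies in $Y$. Surjectivity of $f$ and $g$ makes this possible. By Lemma 6, the projections of $Tr(\gamma)$ are $\sim$-equivalent to $\alpha$ and $\beta$. ∎

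By induction, amalgamation extends to finite families. Given finite surjections $f_j:X_j\to Z$ and elements $\xi_j\in KX_j$ with a common image, there are a finite $X$, an element $\xi\in KX$, and maps $p_j:X\to X_j$ such that $Kp_j(\xi)=\xi_j$ and $f_jp_j$ is independent of $j$.

## 4. Amalgamation is necessary

Suppose $\bar T$ does not amalgamate. Fix finite surjections $f:X\to Z$, $g:Y\to Z$ and elements $\alpha\in TX$, $\beta\in TY$ such that $Tf(\alpha)\sim Tg(\beta)$, but the classes of $\alpha,\beta$ have no amalgam.

Every finite surjection is a composite of surjections with fibres of size at most two. Such maps are stable under pullback, and weak pullback squares can be pasted. We may therefore assume that
$$X,Y\subseteq Z\times\{0,1\},$$
with $f,g$ the first projections.

We will define two sets of states by mutual recursion and require them to be disjoint. Disjointness is not normally preserved by homomorphic images. Here it will be, because an overlap would produce an amalgam.

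### 4.1 Preparations

Let $\nabla_\alpha$ be $\nabla_{\alpha,u}$ for $u(x)=\{x\}$, and define $\nabla_\beta$ likewise. We use two properties.

* **(N1)** If $r:X\to S$ and $r(x)\in U_x$ for all $x$, then $Tr(\alpha)\in\nabla_\alpha(\vec U)$.
* **(N2)** If $l:S\to X$, $U_x\subseteq l^{-1}(x)$ for all $x$, and $\theta\in\nabla_\alpha(\vec U)$, then $Tl(\theta)\sim\alpha$.

Property (N1) follows from naturality and monotonicity. For (N2), suppose $\alpha\in\lambda(C_1,\dots,C_n)$. The lifting $\vec U\mapsto\lambda((\bigcup_{x\in C_i}U_x)_i)$ contains $\nabla_\alpha$, so $Tl(\theta)\in\lambda(C_1,\dots,C_n)$. Duals give the converse implication.

Call $x\in X$ *essential* if, for some lifting $\lambda$ and sets $C_j\subseteq X$,
$$\alpha\notin\lambda(C_1,C_2,\dots,C_n),\qquad \alpha\in\lambda(C_1\cup\{x\},C_2,\dots,C_n).\tag{2}$$
Since $X$ is finite, membership of $\alpha$ in a lifted tuple depends only on which essential points its sets contain. Hence $Tr(\alpha)\sim\alpha$ whenever $r:X\to X$ fixes all essential points.

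There are at least two essential points. Otherwise choose a section $\iota$ of $f$ such that $\iota f$ fixes all essential points. The image of $\beta$ under $y\mapsto(\iota g(y),y)$ would be an amalgam, since $T(\iota g)(\beta)\sim T(\iota f)(\alpha)\sim\alpha$.

Fix distinct essential points $x_1,x_2$, witnesses $\lambda_i,\vec C^{\,i}$ for (2), and a section $\iota$ of $f$.

### 4.2 The formula

Choose a finite set $P$ of variables and a surjection $\mathcal PP\to X\times\{0,1\}$. In any model, this gives each state a *tag* $\kappa(s)\in X$ and determines a set of states $\mathrm{Nil}$. Put $\zeta=f\kappa$. Define monotone operators on sets of states:
$$\begin{aligned}
\langle i\rangle U&=\hat\lambda_i\bigl(\kappa^{-1}C^i_1\cup(U\cap\kappa^{-1}(x_i)),\ \kappa^{-1}C^i_2,\dots\bigr),\\
\mathrm{Head}(U)&=\langle1\rangle U,\\
\mathrm{Tail}(U)&=\langle2\rangle\,\mu W.\bigl(\mathrm{Nil}\cup(\langle1\rangle U\cap\langle2\rangle W)\bigr).
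\end{aligned}$$
For a monotone operator $O$, let $O^d(V)=S\setminus O(S\setminus V)$. If $U,V$ are disjoint, so are $O(U)$ and $O^d(V)$.

Put $A(U,V)=\hat\nabla_\alpha((A_x)_{x\in X})$ and $B(U,V)=\hat\nabla_\beta((B_y)_{y\in Y})$, where
$$\begin{aligned}
A_{(z,1)}&=\zeta^{-1}(z)\cap\mathrm{Tail}(U),& A_{(z,0)}&=\zeta^{-1}(z)\cap\mathrm{Tail}^d(V),\\
B_{(z,1)}&=\zeta^{-1}(z)\cap\mathrm{Head}(U),& B_{(z,0)}&=\zeta^{-1}(z)\cap\mathrm{Head}^d(V).
\end{aligned}$$
The key property is
$$U\cap V=\emptyset=U'\cap V'\quad\Longrightarrow\quad A(U,V)\cap B(U',V')=\emptyset.\tag{3}$$
Indeed, under this hypothesis the sets $A_x$ are pairwise disjoint. So there is $l:S\to X$ with $fl=\zeta$ and $A_x\subseteq l^{-1}(x)$. Similarly, the sets $B_y$ for $(U',V')$ give $l':S\to Y$ with $gl'=\zeta$. If $s$ lay in the intersection, (N2) would make $T\langle l,l'\rangle(\sigma(s))$ an amalgam.

Let $L(V)=\mu U.A(U,V)$. Call $V$ a *witness* if
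$$V\cap L(V)=\emptyset\qquad\text{and}\qquad V\subseteq B(L(V),V).$$
Let $\varphi$ say that the distinguished state belongs to some witness. This is an $\mathrm{MSO}_T$ formula, since the operators $\hat\lambda$ and least fixpoints are $\mathrm{MSO}_T$-definable.

**Lemma 9.** *The formula $\varphi$ is invariant on all models.*

*Proof.* Let $h:S\to S'$ be a homomorphism. The operators $A,B,L$ are monotone and $\mu\mathrm{ML}_T$-definable, and so they commute with $h^{-1}$. Thus preimages of witnesses are witnesses.

Conversely, let $V$ be a witness in $S$, and put $V'=h[V]$. Since $V\subseteq h^{-1}V'$, monotonicity gives $V\subseteq h^{-1}B(L(V'),V')$. Hence $V'\subseteq B(L(V'),V')$.

By (3), the set
$$h^{-1}A(S'\setminus V',V')=A(S\setminus h^{-1}V',\,h^{-1}V')$$
is disjoint from $B(L(V),V)$, and therefore from $V$. So $A(S'\setminus V',V')\subseteq S'\setminus V'$. By leastness, $L(V')\subseteq S'\setminus V'$. Thus $V'$ is a witness. ∎

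### 4.3 Undefinability

**Lemma 10.** *No modal automaton agrees with $\varphi$ on all finite models.*

*Proof.* Fix an automaton with state set $Q$. Put $\Theta=(\mathcal PQ)^X$ and $N=|\Theta|$. Using letters $a_0,\dots,a_N,b$, define words
$$w_0=\varepsilon,\qquad w_{n+1}=(w_n\,a_n\,w_n)^{N!}\quad(0\le n\le N).$$
Let $w=w_{N+1}$, and obtain $v$ from $w$ by replacing each $a_N$ by $b$.

*The model.* A *name* is a letter, or a symbol $[u]$ where $u$ is a suffix of one of the words $bw_n$ $(n\le N)$, $bv$, $bw$, $a_Nw$. States are pairs $(\text{name},x)$ with $x\in X$. Such a state has tag $x$, and lies in $\mathrm{Nil}$ exactly when its name is $[\varepsilon]$. Its colour depends only on these two pieces of information; variables outside $P$ are false.

Transitions depend only on names and are given by the following table, in which $\ell$ is a letter.

| Name | Transition | Map $r$ |
|---|---|---|
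| $[\varepsilon]$ | $Tr(\alpha)$ | $r(x)=([\varepsilon],x)$ |
| $[\ell u]$ | $Tr(\alpha)$ | $r(x_1)=(\ell,x_1)$, and $r(x)=([u],x)$ for $x\ne x_1$ |
| $a_n$ | $Tr(\alpha)$ | $r(z,1)=([bw_n],\iota z)$, $\ r(z,0)=([bv],\iota z)$ |
| $b$ | $Tr(\beta)$ | $r(z,1)=([a_Nw],\iota z)$, $\ r(z,0)=([bw],\iota z)$ |

By (2), a state named $[\ell u]$ lies in $\langle i\rangle U$ exactly when $r(x_i)\in U$. Consequently it lies in

* $\mathrm{Head}(U)$, and likewise $\mathrm{Head}^d(U)$, iff $(\ell,x_1)\in U$;
* $\mathrm{Tail}(U)$ iff $(\ell',x_1)\in U$ for every letter $\ell'$ of $u$;
* $\mathrm{Tail}^d(U)$ iff $(\ell',x_1)\in U$ for some letter $\ell'$ of $u$.

*The formula separates $b$ from $a_N$.* Let $V$ consist of the states named $b$, and let $U$ consist of the states named by some $a_n$. The word $w_n$ uses only $a_0,\dots,a_{n-1}$, and $v$ contains $b$. So (N1) and induction on $n$ give $U\subseteq L(V)$. Property (N1) also gives $V\subseteq B(U,V)$.

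By (3), $A(S\setminus V,V)$ is disjoint from $V$, so $L(V)\cap V=\emptyset$. Thus $V$ is a witness, and $\varphi$ holds at the states named $b$. The states named $a_N$ lie in $A(L(V),V)$. By (3), they lie in no witness, so $\varphi$ fails there.

*The automaton treats $[w_N]$ and $[w]$ alike.* For a name $\nu$, let $\tau(\nu)=(\mathrm{Win}(\nu,x))_{x\in X}\in\Theta$. By (1) and naturality, $\tau([\ell u])$ is a fixed function of $\tau(\ell)$ and $\tau([u])$. Each letter $\ell$ therefore acts on $\Theta$ by a map $\tilde\ell$ depending only on $\tau(\ell)$. Similarly, $\tau(a_n)$ depends on $n$ only through $\tau([w_n])$.

Let $e_n:\Theta\to\Theta$ be the action of $w_n$. Then $\tau([w_n])=e_n(\tau([\varepsilon]))$ and
$$e_{n+1}=(e_n\tilde a_ne_n)^{N!}.$$
Each $e_n$ is idempotent, and $e_{n+1}=e_ne_{n+1}=e_{n+1}e_n$. So the images decrease, and equality of consecutive images implies $e_{n+1}=e_n$. This happens for some $n<N$. Whenever $e_{n+1}=e_n$ with $n<N$, we get $\tau(a_{n+1})=\tau(a_n)$ and hence $e_{n+2}=e_{n+1}$. It follows that
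$$\tau([w_N])=\tau([w]).$$

*The automaton cannot separate $b$ from $a_N$.* Let $R$ be the least symmetric relation on names that relates names with equal $\tau$, relates $a_N$ to $b$, and relates $[\ell u]$ to $[\ell'u']$ whenever $\ell\,R\,\ell'$ and $[u]\,R\,[u']$. Then $[v]\,R\,[w]$ and $[w_N]\,R\,[w]$. So each of $[bw_N],[bv]$ is related to each of $[a_Nw],[bw]$. Extend $R$ to states by requiring equal tags.

Suppose $s\,R\,t$ and $\mathrm{Win}(s)\ne\mathrm{Win}(t)$. Then $s,t$ have the same colour, and for every lifting $\lambda$,
$$\sigma(s)\in\lambda((U_i)_i)\quad\Longrightarrow\quad\sigma(t)\in\lambda((R[U_i])_i).\tag{4}$$
To see this, let $r,r'$ be the maps in the table for $s,t$. For two bracketed names, $r(x)\,R\,r'(x)$ for all $x$, which gives (4). For the names $a_N,b$, we have $r(x)\,R\,r'(y)$ whenever $f(x)=g(y)$. With $C_i=f[r^{-1}U_i]$, this gives
$$r^{-1}U_i\subseteq f^{-1}C_i,\qquad g^{-1}C_i\subseteq r'^{-1}R[U_i].$$
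Now (4) follows from $Tf(\alpha)\sim Tg(\beta)$. The case $b,a_N$ is symmetric.

Finally, let $s\,R\,t$ and $q\in\mathrm{Win}(s)$. Eve plays from $(q,t)$ while maintaining a shadow play from $(q,s)$ that follows a winning strategy. If her actual position is winning, she switches to a winning strategy for it. Otherwise she uses (4) to play the $R$-image of her shadow move. Every reply of Adam has a related reply in the shadow play with the same automaton state. If she never switches, the two plays have the same priorities. So she wins.

Thus an automaton that accepts $(b,x)$ also accepts $(a_N,x)$, and it disagrees with $\varphi$. ∎

Lemmas 9 and 10 refute conditions 1 and 2, and prove the last sentence of Theorem 1.

### 4.4 Craig interpolation fails

Take fresh variables $p,p'$, and write $p^1=p$, $p^0=\neg p$. Put
$$\theta_\alpha=\nabla_\alpha\bigl((\zeta=z\wedge p^i)_{(z,i)\in X}\bigr),\qquad
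\theta_\beta=\nabla_\beta\bigl((\zeta=z\wedge p'^{\,i})_{(z,i)\in Y}\bigr).$$
The proof of (3) shows that $\theta_\alpha\models\neg\theta_\beta$.

Build a model on $\{\mathrm{root},*\}\sqcup X$. The root has transition $\alpha$, and all other states have one fixed transition from $T\{*\}$. The state $(z,i)$ has a $P$-colour depending only on $z$ and encoding $\zeta=z$, and it satisfies $p^i$. The other two states have empty colour. The root satisfies $\theta_\alpha$. Build a model of $\theta_\beta$ in the same way.

After forgetting $p,p'$, both models map homomorphically to the same $\bar T$-model on $\{\mathrm{root},*\}\sqcup Z$. No $\mu\mathrm{ML}_T$ formula over $P$ separates their roots. So condition 5 fails.

## 5. From finite congruences to automata

This section does not involve $T$. The use of sets of alternatives, maximal contexts and unary directions comes from [1]. The induction on edges is in the style of [6].

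Let $\Sigma$ be any set of letters, where each letter $a$ has a finite nonempty set $X_a$ of directions. A *graph* is a finite set of nodes $v$, each with a letter $a_v$ and successors $v\cdot i$ for $i\in X_{a_v}$. Each node unfolds to a *regular* tree, that is, a tree with finitely many different subtrees.

For a finite set $I$, let $\mathcal T(I)$ be the set of regular trees that may also have leaves labelled by variables in $I$. Put $\mathcal T=\mathcal T(\{x\})$. A tree is *closed* if it has no variable leaves, and *guarded* if it is not a single variable. For $e\in\mathcal T(I)$, write $e[t_i]$ for simultaneous substitution, and $\bar e$ for the result of renaming all variables to $x$. For guarded $t\in\mathcal T$, let $t^\omega$ be the closed tree satisfying $t^\omega=t[t^\omega]$.

Fix an equivalence $\approx$ of finite index on $\mathcal T$ such that:

* **(C1)** if $t_i\approx t_i'$ for all $i\in I$, then $e[t_i]\approx e[t'_i]$;
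* **(C2)** if $t\approx t'$ are guarded, then $t^\omega\approx t'^\omega$.

Let $H$ be the set of classes that contain a closed tree.

A *tree automaton* has a finite set $Q$ of states with priorities, and a set of transitions $(q,a,l)$ with $l:X_a\to Q$. A *run* is a graph labelled by states so that every node, together with its successors, forms a transition, and every infinite path satisfies the parity condition.

**Proposition 11.** *There are a tree automaton and a map $\mathrm{cl}:Q\to H$ such that:*

* *(i) in every run, a node labelled $q$ unfolds to a tree of class $\mathrm{cl}(q)$;*
* *(ii) for every node $v$ of a graph $G$, some run has a map to $G$ that preserves letters and successors and has $v$ in its image;*
* *(iii) some run contains every state.*

### 5.1 Grammars

A *grammar* on a finite set $V$ assigns to each $v\in V$ a set $\Gamma(v)\subseteq\mathcal T(V)$ of guarded trees. We sometimes allow $x$ as an additional, terminal leaf.

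Consider a tree in which some nodes are marked by elements of $V$. The *piece* at a marked node extends down to the next marked nodes, which are turned into leaves labelled by their marks. A *derivation from $v$* is a marked tree, regular as a marked tree, whose root is marked $v$ and in which the piece at each node marked $w$ belongs to $\Gamma(w)$. Let $Y_\Gamma(v)$ be the set of trees underlying these derivations.

For sets $U,U'\subseteq\mathcal T$ with $U$ consisting of guarded trees, put
$$U\circ U'=\{e[t_i]:\bar e\in U,\ t_i\in U'\}.$$
Let $U^\omega$ be the set of closed trees derived by the grammar $x\mapsto U$. Equivalently, these are the components of solutions of finite systems of equations $i=e_i$, $i\in I$, with $e_i\in\mathcal T(I)$ and $\bar e_i\in U$.

A regular marked tree stays regular if marks are erased or changed by a finite-state top-down rule. It also stays regular if each of its finitely many different pieces is given a fixed regular marking. We call these operations *re-marking*. They show that $\circ$ is associative and that, for sets of guarded trees,
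$$U^\omega=U\circ U^\omega=(U\circ\dots\circ U)^\omega,\qquad (U\circ U')^\omega=U\circ(U'\circ U)^\omega.\tag{5}$$

Write $[U]$ for the set of classes meeting $U$. For a set $\mathcal N$ of classes, put $\Phi_U(\mathcal N)=[U\circ\bigcup\mathcal N]$. There are only finitely many such functions. By (C1) and associativity,
$$[U\circ U']=\Phi_U([U']),\qquad \Phi_{U\circ U'}=\Phi_U\Phi_{U'}.$$

**Lemma 12.** *If $\Phi_U=\Phi_{U'}$, then $[U^\omega]=[U'^\omega]$.*

*Proof.* Take a finite system $j=e_j$, $j\in I$, and an index $i$ with $\bar e_i\in U$. Solve the other equations with $i$ replaced by $x$. This gives trees $t_j\in\mathcal T$, with $t_i=x$. The solution of the full system at $j$ is $t_j[t^\omega]$, where $t=e_i[(t_k)_k]$.

Since $\Phi_U=\Phi_{U'}$, there is $e'\in\mathcal T(I)$ with $\bar e'\in U'$ and $e'[(t_k)_k]\approx t$. By (C2) and (C1), replacing $e_i$ by $e'$ changes the class of no component of the solution. Replacing the equations one at a time gives $[U^\omega]\subseteq[U'^\omega]$. The converse is symmetric. ∎

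### 5.2 Boxes

For a tuple $M=(M_i)_{i\in X_a}$ of subsets of $\mathcal T$, let $a(M)=\{a((t_i)_i):t_i\in M_i\}$. A *box* is a triple $(a,h,M)$ in which $h\in H$, all $M_i$ are nonempty, and $M$ is maximal under componentwise inclusion subject to $a(M)^\omega\subseteq h$.

A derivation uses finitely many different pieces. So, by Zorn's lemma, every tuple of nonempty sets with $a(M)^\omega\subseteq h$ extends to a box.

Suppose each node $v$ of a graph carries a class $h_v$ and a tuple $M^v$. For a set $E$ of edges $(v,i)$, define a grammar $\Gamma_E$ on the nodes. The set $\Gamma_E(v)$ consists of the trees $a_v((t_i)_i)$ in which each $t_i$ is

* a member of $M_i^v$ with $x$ renamed to $v$, or
* the leaf $v\cdot i$, provided $(v,i)\in E$.

Write $Y_E$ for $Y_{\Gamma_E}$, and use the subscript "all" when $E$ contains all edges. Call a grammar on the nodes *correct* if every tree derived from any node $v$ has class $h_v$. We need two observations.

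**(O1)** Let $C_i\subseteq\mathcal T$ consist of the trees derived in $\Gamma_E$ from $v\cdot i$ when $v$ is turned into the terminal leaf $x$. If $v\cdot i=v$, this means $C_i=\{x\}$. The set $C_i$ does not depend on $\Gamma_E(v)$. Moreover,
$$Y_E(v)=a_v(M')^\omega,\qquad M_i'=\begin{cases}M_i^v\cup C_i&\text{if }(v,i)\in E,\\M_i^v&\text{otherwise.}\end{cases}$$
For one inclusion, erase all marks other than $v$. For the other, restore markings inside the pieces.

**(O2)** Suppose $\Gamma,\Gamma'$ differ only at $v$, the grammar $\Gamma$ is correct, $Y_\Gamma(v)\ne\emptyset$, and $Y_{\Gamma'}(v)\subseteq h_v$. Then $\Gamma'$ is correct. Indeed, cut a $\Gamma'$-derivation at its topmost marks $v$, and attach a fixed $\Gamma$-derivation from $v$ at each cut. The result is a $\Gamma$-derivation, and by (C1) its tree has the same class.

A *boxed graph* is a graph in which each $(a_v,h_v,M^v)$ is a box. It is *correct* if $\Gamma_{\rm all}$ is correct. In that case the unfolding at $v$ has class $h_v$, since it belongs to $Y_{\rm all}(v)$.

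**Lemma 13.** *Every graph can be made into a correct boxed graph.*

*Proof.* Let $h_v$ be the class of the unfolding at $v$, and start with all $M_i^v$ empty. Then $\Gamma_{\rm all}$ derives only the unfoldings, so it is correct.

Process the nodes one at a time. At $v$, (O1) gives $a_v(C)^\omega\subseteq h_v$, with all $C_i$ nonempty. Extend $C$ to a box $(a_v,h_v,M^v)$. By (O1), the new grammar derives exactly $a_v(M^v)^\omega$ from $v$. By (O2), it is correct. ∎

**Lemma 14.** *In a boxed graph, suppose that $\Gamma_E$ is correct whenever $E$ contains exactly one edge out of each node. Then the graph is correct.*

*Proof.* We show that every $\Gamma_E$ is correct, by induction on $|E|$. If $E$ has at most one edge out of each node, this follows from the hypothesis, since $Y_E$ increases with $E$.

Otherwise, let $v$ have at least two outgoing edges in $E$. For each $(v,i)\in E$, obtain $E_i$ by deleting the other edges out of $v$. By induction, $\Gamma_{E_i}$ is correct. By (O1) and maximality of the box at $v$, we get $C_i\subseteq M_i^v$.

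The set $C_i$ is the same for $E$ and $E_i$. So (O1) gives $Y_E(v)=a_v(M^v)^\omega\subseteq h_v$. This set is nonempty and equals $Y_{E_i}(v)$. Now apply (O2) to $\Gamma_{E_i}$ and $\Gamma_E$. ∎

### 5.3 Checking paths

A *step* $s$ is a box $(a,h,M)$ together with a direction $i\in X_a$. Consider the grammar with one nonterminal $v$ and productions $a((t_j)_j)$, where each $t_j$ is a member of $M_j$ with $x$ renamed to $v$, except that $t_i$ may also be the terminal leaf $x$. Let $U(s)\subseteq\mathcal T$ be the set it derives.

Extend $U$ to nonempty words of steps using $\circ$. For an ultimately periodic word of steps, put
$$Y(\rho\pi^\omega)=U(\rho)\circ U(\pi)^\omega.$$
By (5), this depends only on the infinite word.

A path in a boxed graph determines a word of steps. If the path is ultimately periodic and starts at $v$, then $Y(\text{its word})\subseteq Y_{\rm all}(v)$, by re-marking.

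If $E$ selects exactly one edge at each node, then $Y_E(v)$ equals $Y$ of the word of the $E$-path from $v$. To see this, keep in a derivation only the root mark and the marks produced by edges of $E$. The resulting pieces are, up to renaming their leaves, members of the sets $U(s)$ along that path. Conversely, such pieces can be marked again.

Lemma 14 therefore gives:

**(P)** *A boxed graph is correct iff, for every node $v$ and every ultimately periodic path from $v$, the set $Y$ of its word is contained in $h_v$.*

*Proof of Proposition 11.* The functions $\Phi_{U(\pi)}$ form a finite semigroup $\mathcal M$. For $\Psi=\Phi_{U(\pi)}$, put $\omega(\Psi)=[U(\pi)^\omega]$. This is well defined by Lemma 12, and $\Psi(\omega(\Psi))=\omega(\Psi)$ by (5).

The *code* of a step $s$ with class $h$ is $(h,\Phi_{U(s)})\in H\times\mathcal M$. Call a factorization $\rho\pi_1\pi_2\cdots$ of a word over $H\times\mathcal M$ into nonempty factors *homogeneous* if all $\pi_j$ have the same idempotent product $\Psi$ in $\mathcal M$. Its *value* is $\Phi(\omega(\Psi))$, where $\Phi$ is the product of $\rho$.

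The code of an ultimately periodic word of steps has a homogeneous factorization. Every such factorization has value $[Y(\text{the word})]$. Indeed, choose $j<k$ such that the suffixes of the word of steps starting at $\pi_j$ and $\pi_k$ coincide. The word is then $\rho\pi_1\cdots\pi_{j-1}(\pi_j\cdots\pi_{k-1})^\omega$, and its set of classes is $\Phi\Psi^{j-1}(\omega(\Psi))=\Phi(\omega(\Psi))$.

Let $\mathcal W_0$ consist of the words having a homogeneous factorization with value contained in $\{h\}$, where $h$ is the class in the first letter. This language is $\omega$-regular. Hence so is the language $\mathcal W$ of words all of whose suffixes lie in $\mathcal W_0$.

By (P), a boxed graph is correct iff all its ultimately periodic paths have codes in $\mathcal W$. This holds iff all its infinite paths do, because a nonempty $\omega$-regular set of paths contains an ultimately periodic one.

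Take a deterministic parity automaton for $\mathcal W$, with transition function $\delta$ and all states reachable. Our tree automaton has states $(h,d)$, where $h\in H$ and $d$ is a state of the word automaton. Such a state has the priority of $d$, and $\mathrm{cl}(h,d)=h$. Allow the transition $((h,d),a,l)$ if there is a box $(a,h,M)$ such that, for each $i$, the second component of $l(i)$ is $\delta(d,\text{code of }((a,h,M),i))$.

In a run, choose such a box at every node. Since $\mathcal W$ is closed under suffixes, all paths have codes in $\mathcal W$. So the boxed graph is correct, which proves (i).

For (ii), apply Lemma 13 and take the part of the product with the word automaton that is reachable from $v$ and the initial state. For (iii), delete the states that occur in no run, and take a finite disjoint union of runs. ∎

## 6. Amalgamation is sufficient

Assume that $\bar T$ amalgamates. Let $\varphi\in\mathrm{MSO}_T$ have free variables in $P$ and be invariant on finite models.

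### 6.1 A finite congruence

**Lemma 15.** *The formula $\varphi$ is invariant under homomorphisms of finite $\bar T$-models.*

*Proof.* Let $m:S\to S'$ be such a homomorphism, and fix $t\in m[S]$. The inclusion $m[S]\to S'$ has a retraction. So the elements $\sigma(s)$ with $m(s)=t$ have a common image in $\bar T(m[S])$.

Amalgamate them. We obtain $\xi\in TX$ and maps $p_s:X\to S$ such that $Tp_s(\xi)$ represents $\sigma(s)$ and $mp_s$ is independent of $s$. Choose $Tp_s(\xi)$ as the representative of $\sigma(s)$, and $T(mp_s)(\xi)$ as the representative of $\sigma'(t)$.

Do this for each $t$, and choose arbitrary representatives outside $m[S]$. Then $m$ is a homomorphism of finite $T$-models, and no truth value has changed. ∎

From now on, models are $\bar T$-models. Let $\Sigma$ consist of the letters $(c,X,\xi)$, where $c\subseteq P$, $X$ is a finite nonempty set of directions, and $\xi\in\bar TX$. Formally we take $X\subseteq\mathbb N$ and rename directions when necessary.

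A graph *presents* a model: a node $v$ with letter $(c,X,\xi)$ gets colour $c$ and transition $\bar T(i\mapsto v\cdot i)(\xi)$. Every finite model has a presentation. By Lemma 15, the truth of $\varphi$ at a node depends only on its unfolding.

A *context* $\mathcal K$ is a pointed graph with one special node $\square$, which has one successor. For guarded $t\in\mathcal T$, form $\mathcal K[t]$ by putting a finite graph for $t$ in place of $\square$, and gluing its leaf $x$ to the successor of $\square$. If $\square$ has a self-loop, $x$ is glued to the root of $t$.

For guarded $t,t'$, put $t\approx t'$ if $\mathcal K[t]$ and $\mathcal K[t']$ agree on $\varphi$ for every $\mathcal K$. Let the tree $x$ form a class of its own.

**Lemma 16.** *The relation $\approx$ has finite index and satisfies (C1) and (C2).*

*Proof.* For (C1), change one argument at a time, absorbing $e$ and the other arguments into the context. For (C2), give $\square$ a self-loop.

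Finite index follows by the usual composition argument. Let $\Lambda$ be the finite set of liftings in $\varphi$, and let $k$ be its quantifier depth. Present $t$ by a graph with one additional node $x$. Consider assignments of sets of nodes to variables, extending the given colours.

The *profile* of a node $v\ne x$ records whether $v$ is the root, which variables contain $v$, and which statements $\sigma(v)\in\lambda(\vec q)$ hold, for $\lambda\in\Lambda$ and assigned variables $\vec q$. The *$0$-type* of an assignment is the set of profiles that occur, together with the set of variables containing $x$. Its *$(j+1)$-type* is the set of $j$-types of its extensions by one variable. There are finitely many $k$-types over $P$.

An assignment on $\mathcal K[t]$ consists of assignments on $\mathcal K\setminus\{\square\}$ and on the graph of $t$, such that $x$ agrees with the node to which it is glued. This agreement is determined by the first assignment and the $0$-type of the second. By naturality, so is the truth of each atomic formula. By induction on $j$, the truth of a formula of depth $j$ is determined by the first assignment and the $j$-type of the second.

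Thus $t\approx t'$ whenever their presentations have the same $k$-type for each possible colour of $x$. ∎

Let $m$ be a homomorphism between the models presented by graphs $G$ and $G'$. Attach $G$ to a context at a node $v$, and attach $G'$ at $m(v)$. Extending $m$ by the identity gives a homomorphism of the resulting models. By Lemma 15, the unfoldings at $v$ and $m(v)$ are $\approx$-equivalent.

So each state $s$ of a finite model has a class $\mathrm{cl}(s)\in H$ that is independent of the presentation and is preserved by homomorphisms. It determines whether $\varphi$ holds at $s$.

Take the tree automaton of Proposition 11, and put $Q_h=\{q:\mathrm{cl}(q)=h\}$. Fix a run $J$ that has a node $j_q$ labelled $q$ for each $q\in Q$. We also regard $J$ as a model. By (i) and (ii), it contains a state of every class in $H$.

### 6.2 The modal automaton

Put $D=\mathcal PQ$. A *generator* for a state $q$ and a colour $c$ is a triple $(B,\beta,u)$, with $B$ finite, $\beta\in\bar TB$ and $u:B\to D$, satisfying the following two conditions.

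* **(G1)** For each $h\in H$, there is $b\in B$ with $u(b)\subseteq Q_h$.
* **(G2)** For every finite $W$, surjection $k:W\to B$, and $\gamma\in\bar TW$ with $\bar Tk(\gamma)=\beta$, there are a transition $(q,(c,X,\xi),l)$ and a map $p:X\to W$ such that
$$\bar Tp(\xi)=\gamma\qquad\text{and}\qquad l(i)\in u(kp(i))\ \text{ for all }i\in X.$$

For $P'\subseteq P$, define a modal automaton $\mathbb B_{P'}$ over $P'$, leaving its initial state unspecified. It has the states and priorities of the tree automaton. Its lifting $\Delta(q,c')$ is the union of the liftings $\nabla_{\beta,u}$, over all generators $(B,\beta,u)$ for pairs $(q,c)$ with $c\cap P'=c'$.

**Lemma 17 (completeness).** *For every state $s_0$ of a finite model $S$, Eve wins the game of $\mathbb B_{P'}$ from some $(q_0,s_0)$ with $\mathrm{cl}(q_0)=\mathrm{cl}(s_0)$.*

*Proof.* Shrinking $P'$ only adds moves for Eve, so assume $P'=P$. By invariance we may replace $S$ by $S\sqcup J$. Thus every class occurs in $S$.

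Fix a positional winning strategy for Adam on his winning region. For $(q,s)$ in that region, call $(q',s')$ a *reply* if the strategy chooses it in response to some legal move at $(q,s)$. Define
$$u_{q,s}(s')=\{q'\in Q_{\mathrm{cl}(s')}:(q',s')\text{ is not a reply at }(q,s)\}.$$
This is not a legal move, since Adam's strategy would have no answer to it. Hence $(S,\sigma(s),u_{q,s})$ is not a generator for $(q,\mathrm{col}(s))$. It satisfies (G1), so (G2) fails for some $(W_{q,s},k_{q,s},\gamma_{q,s})$.

For fixed $s$, amalgamate these finitely many triples. We obtain $\xi_s\in\bar TX_s$, a map $n_s:X_s\to S$ with $\bar Tn_s(\xi_s)=\sigma(s)$, and maps $p_{q,s}:X_s\to W_{q,s}$ such that
$$\bar Tp_{q,s}(\xi_s)=\gamma_{q,s},\qquad k_{q,s}\,p_{q,s}=n_s.$$
If there are no triples for $s$, take $X_s=S$, $\xi_s=\sigma(s)$ and $n_s=\mathrm{id}$.

The letters $(\mathrm{col}(s),X_s,\xi_s)$ and the successor maps $n_s$ present $S$. By Proposition 11, there is a run over this graph with a node over $s_0$. Its label $q_0$ satisfies $\mathrm{cl}(q_0)=\mathrm{cl}(s_0)$.

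Consider any node of the run that lies over $s$, has label $q$, and has $(q,s)$ in Adam's region. Let $l$ give the labels of its successors. The failure of (G2), applied to $p_{q,s}$, gives a direction $i$ with $l(i)\notin u_{q,s}(n_s(i))$. By Proposition 11(i), $l(i)$ has the class of $n_s(i)$. So $(l(i),n_s(i))$ is a reply, and lies again in Adam's region.

If Adam won from $(q_0,s_0)$, repeating this step would give an infinite path in the run whose states are those of a play won by Adam. This contradicts the parity condition of the run. ∎

**Lemma 18 (soundness).** *Let $S$ be a finite model over $P$, and suppose Eve wins the game of $\mathbb B_{P'}$ from $(q_0,s_0)$. Then there are a finite model $S'$, a state $s'$ of class $\mathrm{cl}(q_0)$, and a map $m:S'\to S\sqcup J$ that sends $s'$ to $s_0$ and preserves transitions and the variables in $P'$.*

*Proof.* Fix a positional winning strategy on Eve's winning region $\mathcal E\subseteq Q\times S$. We construct a graph on $\mathcal E\sqcup S\sqcup J$. On $S$ we use any presentation, and on $J$ the given graph.

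Let $(q,s)\in\mathcal E$, and let $v:S\to D$ be Eve's move there. Since the move is legal, there are a colour $c$ agreeing with $\mathrm{col}(s)$ on $P'$ and a generator $(B,\beta,u)$ for $(q,c)$ with $(\beta,u)\preceq(\sigma(s),v)$. Lemma 7 gives
$$W\subseteq(B\sqcup D)\times(S\sqcup D)$$
and $\gamma\in\bar TW$ with projections $\beta$ and $\sigma(s)$.

Define $k:W\to B$ as follows.

* If $b\in B$, put $k(b,y)=b$.
* If $b\in D$ and $y\in S$, use (G1) to choose $k(b,y)$ with $u(k(b,y))\subseteq Q_{\mathrm{cl}(y)}$.
* Otherwise choose $k(b,y)$ arbitrarily.

The map $k$ is surjective because $(b,u(b))\in W$ for all $b\in B$. By Lemma 6, $\bar Tk(\gamma)=\beta$. So (G2) supplies a transition $(q,(c,X,\xi),l)$ and a map $p:X\to W$.

Give the node $(q,s)$ the letter $(c,X,\xi)$. For a direction $i$ with $p(i)=(b,y)$, choose the successor as follows.

1. If $b\in B$ and $y\in S$, take $(l(i),y)$. This follows Eve's strategy, because $l(i)\in u(b)\subseteq v(y)$.
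2. If $b\in D$ and $y\in S$, take $j_{l(i)}$. It has the same class as $y$, by the choice of $k$.
3. If $y\in D$, take $j_{l(i)}$.

With $(q,s)$ labelled by $q$, the subgraph on $\mathcal E\sqcup J$ is a run. Indeed, each infinite path either follows Eve's strategy forever or ends up in $J$. So $(q_0,s_0)$ has class $\mathrm{cl}(q_0)$.

Now redirect each edge of the second kind from $j_{l(i)}$ to $y$. There are finitely many such edges, and the classes of their targets are unchanged. By (C1), $(q_0,s_0)$ still has class $\mathrm{cl}(q_0)$. Let $S'$ be the model presented by this graph, and let $s'=(q_0,s_0)$.

Put $m(q,s)=s$, and let $m$ be the identity on $S\sqcup J$. This preserves $P'$. Let $n$ be the successor map at $(q,s)$, and let $\pi_2:W\to S\sqcup D$ be the second projection. Then $mn$ agrees with $\pi_2p$ wherever the latter takes a value in $S$. Since $\bar T(\pi_2p)(\xi)=\sigma(s)$, Lemma 6 gives $\bar T(mn)(\xi)=\sigma(s)$. So $m$ preserves transitions. ∎

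### 6.3 Proof of Theorem 1

By Fact A, there is a formula $\psi_{P'}\in\mu\mathrm{ML}_T$ over $P'$ saying that Eve wins the game of $\mathbb B_{P'}$ from some state $q$ whose class satisfies $\varphi$.

**3 implies 2.** By Lemma 17, $\varphi$ implies $\psi_P$ on finite models. For $P'=P$, the map in Lemma 18 is a homomorphism and so preserves classes. Hence $\psi_P$ implies $\varphi$ on finite models.

**2 implies 1.** Let $\varphi$ be invariant on all models, and let $\psi\in\mu\mathrm{ML}_T$ agree with it on finite models. Then $\neg(\varphi\leftrightarrow\psi)$ is an invariant $\mathrm{MSO}_T$ formula without finite models. By Lemma 5, it is unsatisfiable.

**3 implies 4.** Let $\varphi\in\mu\mathrm{ML}_T$ be over $P$, and let $P'\subseteq P$. We show that $\psi_{P'}$ is a uniform interpolant. By Lemma 5, entailments can be checked on finite models. Lemma 17 gives $\varphi\models\psi_{P'}$.

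Suppose $\varphi\models\chi$, where $\chi$ avoids $P\setminus P'$, and let $\psi_{P'}$ hold at $s_0$ in a finite model $S$. Lemma 18 gives $m:S'\to S\sqcup J$ and a state $s'$ satisfying $\varphi$, with $m(s')=s_0$. Make the variables outside $P$ false on $J$, and interpret them on $S'$ by pulling back along $m$. Then $s'$ satisfies $\chi$. The map $m$ preserves transitions and all variables of $\chi$, so $s_0$ satisfies $\chi$.

Finally, 4 implies 5, and Section 4 shows that each of 1 and 5 implies 3. ∎

## 7. Proofs of the corollaries

**Corollary 2.** Apply Lemma 8 and Theorem 1. Functors preserving weak pullbacks amalgamate by definition.

For monotone neighbourhood systems $\alpha,\beta$ with a common image, let $\gamma$ be generated by the sets $\pi_1^{-1}A$ for $A\in\alpha$ and $\pi_2^{-1}B$ for $B\in\beta$. Suppose $\pi_2^{-1}B\subseteq\pi_1^{-1}A$ with $B\in\beta$. Then $A\supseteq f^{-1}g[B]\in\alpha$. It follows that the first projection of $\gamma$ is exactly $\alpha$. Symmetrically, the second is $\beta$. ∎

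**Corollary 3(a).** Let $TX$ consist of the subsets of $X$ of size at most $k$. The lifting $\Diamond$ separates these, so $\bar T=T$. Behavioural equivalence is ordinary bisimilarity.

Take $|Z|=k-1\ge2$. Obtain $X$ by splitting one point of $Z$ in two, and obtain $Y$ by splitting a different point. Put $\alpha=X$ and $\beta=Y$. An amalgam would have to contain all $k+1$ points of the pullback, so there is none.

Every lifting of $T$ is a Boolean combination of diamonds applied to Boolean combinations of its arguments. Hence the formula supplied by Theorem 1 is expressible in ordinary MSO. The ordinary $\mu$-calculus is contained in $\mu\mathrm{ML}_T$, so it cannot define this formula. ∎

**Corollary 3(b).** Let $TX$ be the set of functions $X\to\{0,\dots,k\}$. Maps act by summing over fibres and truncating at $k$. The liftings $\Diamond_{\ge j}$, $j\le k$, are separating, and every lifting is a Boolean combination of them applied to Boolean combinations of its arguments.

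Kripke models are the models with weights $0$ and $1$. On them, behavioural equivalence is bisimilarity counting up to $k$: equivalent states have the same colour and the same number of successors in each equivalence class, truncated at $k$.

Let $Z$ be a singleton, $\alpha=(1,k-1)$ and $\beta=(k,k)$. An amalgam would be a matrix with row sums exactly $1$ and $k-1$, and with both column sums at least $k$. This is impossible, so Theorem 1 supplies an invariant formula that is undefinable on finite $T$-models.

Every finite $T$-model is a homomorphic image of a finite Kripke model, obtained by taking $k$ copies of each state. So the formula is already undefinable on finite Kripke models. ∎

**Corollary 4.** By [4], a disjunctive basis gives uniform interpolation for $\mu\mathrm{ML}_\Lambda$. The completeness hypothesis gives $\mu\mathrm{ML}_\Lambda\equiv\mu\mathrm{ML}_T$. So condition 5 of Theorem 1 holds. The conclusion follows because $\mathrm{MSO}_\Lambda\subseteq\mathrm{MSO}_T$ and $\mu\mathrm{ML}_\Lambda$ translates into $\mathrm{MSO}_\Lambda$ [2]. ∎

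## References

1. T. Colcombet, A. Doumane, D. Kuperberg. Tree algebras and bisimulation-invariant MSO on finite graphs. ICALP 2025. Extended version: arXiv:2407.12677.
2. S. Enqvist, F. Seifan, Y. Venema. Monadic second-order logic and bisimulation invariance for coalgebras. LICS 2015. Numbering refers to arXiv:1501.07215.
3. S. Enqvist, F. Seifan, Y. Venema. An expressive completeness theorem for coalgebraic modal μ-calculi. *Logical Methods in Computer Science* 13(2:14), 2017.
4. S. Enqvist, Y. Venema. Disjunctive bases: normal forms and model theory for modal logics. *Logical Methods in Computer Science* 15(1:30), 2019; corrected 2022. arXiv:1710.10706.
5. G. Fontaine, R. Leal, Y. Venema. Automata for coalgebras: an approach using predicate liftings. ICALP 2010.
6. H. Gimbert, W. Zielonka. Games where you can play optimally without any memory. CONCUR 2005.
7. S. Goncharov, D. Hofmann, P. Nora, L. Schröder, P. Wild. Identity-preserving lax extensions and where to find them. STACS 2025.
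8. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games*. LNCS 2500, Springer, 2002.
9. D. Janin, I. Walukiewicz. On the expressive completeness of the propositional μ-calculus with respect to monadic second order logic. CONCUR 1996.
10. J. C. Jung, J. Kołodziejski. The complexity of defining and separating fixpoint formulae in modal logic. arXiv:2509.24583, 2025.
11. J. Marti, F. Seifan, Y. Venema. Uniform interpolation for coalgebraic fixpoint logic. CALCO 2015.
12. F. Seifan, L. Schröder, D. Pattinson. Uniform interpolation in coalgebraic modal logic. CALCO 2017.
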